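\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\numberwithin{equation}{section}

\begin{document}
\title{Intersecting geodesics on Shimura curves of large level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{d_1}$ and $C_{d_2}$ be the unions of the closed geodesics of two fundamental discriminants of size $d$ on a Shimura curve of squarefree level $N$. We prove an asymptotic formula for the number of their intersections with angle in a window of length $w$, as soon as $Nw^{-3/2}\leq d^{1/2-\epsilon}$. This is the range that the spectral method gives under the Lindel\"of hypothesis. We deduce it from an inequality for arbitrary closed geodesics on arbitrary hyperbolic surfaces of finite area, in which all intersections are controlled by the near tangencies and the spectral gap.

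For definite quaternion algebras, we prove that almost every supersingular elliptic curve in characteristic $p$ is the reduction of a curve with complex multiplication by a given field of discriminant $-d$, provided that $p$ is inert and $d\geq p^{2+\epsilon}$. The exponent $2$ is optimal. The arithmetic statements use the recent zero-free regions for Dirichlet $L$-functions, but no subconvexity bound.
\end{abstract}
\maketitle

\section{Introduction}
Let $Y=\Gamma\backslash\HH$ be a hyperbolic surface of finite area $V$, possibly with cone points. By a \textit{multi-geodesic} $\alpha$ we mean a finite union of primitive closed geodesics on $Y$, and we write $l(\alpha)$ for its length. Let $I_{\theta_1,\theta_2}(\alpha_1,\alpha_2)$ be the number of transversal intersections of $\alpha_1$ and $\alpha_2$ with angle in $(\theta_1,\theta_2)\subset(0,\pi)$; see \S\ref{para} for the conventions. For curves in random position, Crofton's formula predicts that
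\begin{equation}\label{crofton}
I_{\theta_1,\theta_2}(\alpha_1,\alpha_2)\sim\frac{l(\alpha_1)l(\alpha_2)}{\pi V}\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta .
\end{equation}
Jung and Sardari \cite{JS}, answering questions of Rickards \cite{rick1}, proved \eqref{crofton} on the modular surface for the geodesics of two discriminants $d_1$ and $d_2$, in windows of length $\gg(d_1d_2)^{-25/3072}$. This leaves two questions:
\begin{enumerate}
\item how large may the surface be, compared with the geodesics, and
\item how short may the window of angles be?
\end{enumerate}
The first is forced on us by the arithmetic behind the problem. Darmon and Vonk \cite{DV} predict that the valuations of their $p$-adic singular moduli above a prime $q$ are weighted intersection numbers on the Shimura curve of discriminant $pq$, and $q$ ranges up to a power of $d_1d_2$. Rickards \cite{rick2} expressed the total intersection numbers on these curves as divisor sums.

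To state our main theorem, let $B$ be an indefinite quaternion algebra over $\QQ$ of discriminant $\mathfrak D$, and let $\cO\subset B$ be an Eichler order of squarefree level $\mathfrak M$. The \textit{Shimura curve of level} $N=\mathfrak{DM}$ is $Y=\cO^1\backslash\HH$. We allow $\mathfrak D=1$, in which case $Y=\Gamma_0(N)\backslash\HH$. A fundamental discriminant $d>1$ is \textit{admissible} if $\chi_d(p)=-1$ for $p|\mathfrak D$ and $\chi_d(p)=1$ for $p|\mathfrak M$. The embeddings of the ring of integers of $\QQ(\sqrt d)$ in $\cO$ then define a multi-geodesic $C_d$. Eichler's formulas \cite[Chapters 30 and 39]{voight} and the class number formula give
\begin{equation}\label{length}
V=\frac\pi3\prod_{p|\mathfrak D}(p-1)\prod_{p|\mathfrak M}(p+1),\qquad l(C_d)=2^{\omega(N)}\sqrt d\,L(1,\chi_d).
\end{equation}
Throughout, $C$ denotes a positive absolute constant, which may change from line to line.

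\begin{theorem}\label{main}
Fix $\epsilon>0$. Let $Y$ be a Shimura curve of level $N$, and let $d_1\leq d_2\leq d_1^2$ be admissible, with $d_1$ large in terms of $\epsilon$. Let $0\leq\theta_1<\theta_2\leq\pi$ and $w=\theta_2-\theta_1$, and assume that
\begin{equation}\label{range}
N\leq(d_1d_2)^{-\epsilon}\min\left\{d_1^{\frac12}w,\ (d_1d_2)^{\frac14}w^{\frac32}\right\}.
\end{equation}
Then we have
\begin{equation}\label{maineq}
\frac{I_{\theta_1,\theta_2}(C_{d_1},C_{d_2})}{l(C_{d_1})l(C_{d_2})}=\frac1{\pi V}\left(\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta+O_\epsilon\left(w\,\frac{(\log\log d_1)^C}{\log d_1}\right)\right).
\end{equation}
The same holds with $C_{d_i}$ replaced by any multi-geodesic $\alpha_i\subset C_{d_i}$ of length $l(C_{d_i})/\kappa_i$, where $\kappa_i\leq\log d_1$, if the error term is multiplied by $\kappa_1\kappa_2$.
\end{theorem}

\begin{remark}
When $d_1\asymp d_2$, condition \eqref{range} says that $Nw^{-3/2}\ll(d_1d_2)^{1/4-\epsilon}$. This is what one obtains by bounding every period in the spectral expansion with the Lindel\"of hypothesis. The main term stays large until $N/w$ is about $(d_1d_2)^{1/2}$, and we do not reach that larger range. For $N=1$ and long windows, \cite{JS} has a better error term and needs no relation between $d_1$ and $d_2$.
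\end{remark}

\begin{remark}
On the modular surface, a single geodesic of $C_d$ has $\kappa\leq h^+(d)$, the narrow class number. So the theorem gives \eqref{crofton} for each individual pair of geodesics when $h^+(d_1)h^+(d_2)\leq(\log d_1)^{1-\epsilon}$.
\end{remark}

For $N=1$, the theorem applies to all windows of length $w\geq(d_1d_2)^{-1/6+\epsilon}$. This evaluates the Gross--Zagier divisor sums in short intervals. For coprime $d_1,d_2$, let $\xi$ be the completely multiplicative function with $\xi(p)=\chi_{d_1}(p)$ if $p\nmid d_1$ and $\xi(p)=\chi_{d_2}(p)$ otherwise.

\begin{corollary}\label{divisor}
Let $d_1\leq d_2\leq d_1^2$ be coprime positive fundamental discriminants, and let $D=d_1d_2$. If $\mathcal I\subset[-(1-\epsilon)\sqrt D,(1-\epsilon)\sqrt D]$ is an open interval of length $H\geq D^{1/3+\epsilon}$, then as $D\to\infty$,
\[
\sum_{\substack{x\in\mathcal I\\ x\equiv D\ (2)}}\ \sum_{e|\frac{D-x^2}4}\xi(e)\sim\frac6{\pi^2}L(1,\chi_{d_1})L(1,\chi_{d_2})\,H .
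\]
\end{corollary}

The proof also gives Duke's theorem \cite{duke} in mean square in the level aspect. Let $l_d(z)$ be the length of the preimage of $C_d$ in the disc of area $1$ about $z\in\HH$. Its mean value on $Y$ is $l(C_d)/V$.

\begin{theorem}\label{variance}
If $d$ is admissible and large in terms of $\epsilon$, and $N\leq d^{1/2-\epsilon}$, then
\[
\frac1V\int_Y\left|\frac{l_d(z)}{l(C_d)/V}-1\right|^2dA(z)\ll_\epsilon\frac{(\log\log d)^C}{\log d}.
\]
\end{theorem}

The exponent $\frac12$ is optimal, since $C_d$ is too short to meet most discs when $N\geq d^{1/2+\epsilon}$. Equidistribution on each individual piece of $Y$ is a stronger property, known only in smaller ranges. Liu, Masri and Young \cite{LMY1} proved it for Heegner points of prime level $N\leq|d|^{1/20-\epsilon}$; see \cite{HN} for later work.

\subsection{Intersecting two arbitrary closed geodesics}
The geometric part of the proof needs no arithmetic. Define the \textit{separation} of two distinct lines in $\HH$ to be their angle in $(0,\frac\pi2]$ if they cross, and their distance otherwise. Let $\cN_\alpha(s)$ be the number of $\Gamma$-orbits of ordered pairs of distinct lines above $\alpha$ with separation at most $s$. For random lines, this has order $s^2l(\alpha)^2/V$. Given $K\geq1$, we say that $\alpha$ is \textit{$K$-spaced} if
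\begin{equation}\label{spaced}
\int_0^\delta\cN_\alpha(s)\frac{ds}s\leq K\left(l(\alpha)+\delta^2\frac{l(\alpha)^2}V\right)\qquad\text{for all }0<\delta\leq1 .
\end{equation}

\begin{theorem}\label{general}
Let $Y$ be a hyperbolic surface of finite area $V$ whose Laplacian has spectrum in $\{0\}\cup[\lambda_1,\infty)$, with $\lambda_1>0$. For $i=1,2$, let $\alpha_i$ be a $K_i$-spaced multi-geodesic, and put $L_i=l(\alpha_i)/V$. Let $0\leq\theta_1<\theta_2\leq\pi$, $w=\theta_2-\theta_1$, and
\[
Z=\min\left\{wL_1,\ wL_2,\ w^{\frac32}\sqrt{L_1L_2}\right\}.
\]
If $Z$ exceeds an absolute constant, then
\[
\frac{I_{\theta_1,\theta_2}(\alpha_1,\alpha_2)}{l(\alpha_1)l(\alpha_2)}=\frac1{\pi V}\left(\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta+O_{\lambda_1}\left(w\sqrt{K_1K_2}\left(\frac1{\sqrt{\log L_1\log L_2}}+Z^{-\frac25}\right)\right)\right).
\]
\end{theorem}

The basic idea is as follows. We pair the two geodesics through the intersection kernel of \cite{JS}. The associated operator is bounded on $L^2$, so the cusps require no separate treatment. Invariance under the geodesic flow gives a two-term recursion between the Fourier modes in the fibre, and this has two consequences. First, frequency $T$ enters the intersection number with a saving of $T^{-1/2}$, so an upper bound for near tangencies is enough to discard the high frequencies. Second, any mass at low frequency is repeated in each of about $\log L_i$ dyadic ranges of modes, so the same upper bound forces this mass to be small.

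The first mechanism is a version of the high--low method of Guth, Solomon and Wang \cite{GSW}. The second is an $L^2$ form of Linnik's ergodic method, as presented in \cite{ELMV}; see \cite{AE} for its use with subcollections.

\subsection{Supersingular reduction}
Let $-d<-4$ be a fundamental discriminant with class number $h(-d)$ and Hilbert class polynomial $H_{-d}$. If $p\geq5$ is inert in $\QQ(\sqrt{-d})$, then the roots of $H_{-d}$ modulo $p$ are supersingular. For a supersingular curve $E/\overline{\mathbb F}_p$, let $m_d(E)$ be the multiplicity of the root $j(E)$, and let $e_E=\frac12|\mathrm{Aut}\,E|$. Recall that $\sum_E1/e_E=(p-1)/12$.

\begin{theorem}\label{ss}
For each $\epsilon>0$ there is $c>0$ such that, if $5\leq p\leq d^{1/2-\epsilon}$ is inert in $\QQ(\sqrt{-d})$, then
\[
\sum_E\frac1{e_E}\left(e_Em_d(E)-\frac{12h(-d)}{p-1}\right)^2\ll_\epsilon\frac{h(-d)^2}p\exp\left(-\frac{c\log d}{\log\log d}\right).
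\]
In particular, all but a proportion $o(1)$ of the supersingular $j$-invariants are roots of $H_{-d}$, as $d\to\infty$.
\end{theorem}

\begin{corollary}\label{GZcor}
Let $-d_1,-d_2$ be fundamental discriminants with $d_1<d_2$ and $d_1$ large in terms of $\epsilon$. Then every prime $5\leq p\leq d_1^{1/2-\epsilon}$ that is inert in both fields divides the resultant of $H_{-d_1}$ and $H_{-d_2}$. More precisely, as $d_1\to\infty$,
\[
v_p\left(\mathrm{Res}(H_{-d_1},H_{-d_2})\right)\geq\sum_Ee_Em_{d_1}(E)m_{d_2}(E)\sim\frac{12h(-d_1)h(-d_2)}{p-1}.
\]
\end{corollary}

The exponent in Theorem \ref{ss} is optimal, because $h(-d)\ll\sqrt d\log d$. Michel \cite{michel} proved that \textit{every} supersingular curve occurs once $d$ exceeds a fixed power of $p$, and Liu, Masri and Young \cite{LMY2} obtained the power $p^{18+\epsilon}$. The closest earlier result is that of Ellenberg, Michel and Venkatesh \cite{EMV}. For $d\equiv\pm1\pmod5$, they show that the points of $x^2+y^2+z^2=d$ equidistribute in almost all classes modulo $q$, in the optimal range of $q$. See \cite{HR} for small-scale results on a fixed surface.

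\subsection{Zeros of Dirichlet \texorpdfstring{$L$}{L}-functions}
We use two recent results, both of which appear in preprints.
\begin{itemize}
\item[(Z1)] There is an absolute $c>0$ such that no primitive real Dirichlet $L$-function of conductor $D\geq3$ has a real zero in $(1-c/\log D,1)$. See \cite{OA1}, and also \cite{banks,kerr}.
\item[(Z2)] No Dirichlet $L$-function vanishes in $\mathrm{Re}\,s>\frac{11}{12}$. See \cite{OA2}.
\end{itemize}
Theorem \ref{general} uses neither. Theorems \ref{main} and \ref{variance} use (Z1), and only for the characters $\chi_{d_i}$ and $\chi_d$ in their statements. Theorem \ref{ss} uses (Z2) as well.

\section{The Intersection Kernel}

\subsection{Parametrization}\label{para}
We identify the unit tangent bundle of $\HH$ with $G=PSL_2(\RR)$. Right multiplication by $a_t$ is the geodesic flow, and right multiplication by $r_\varphi$ turns a vector by the angle $\varphi\in\RR/2\pi\ZZ$. We use the Haar measure $dg=dA\,d\varphi$, so that $\Gamma\backslash G$ has volume $2\pi V$. We give $G$ the left invariant Sasaki metric, and write $B_\delta$ for the ball of radius $\delta$ about $1$.

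An oriented line in $\HH$ is regarded as a curve $ga_\RR$ in $G$. Given a multi-geodesic $\alpha$, let $\widetilde\mu$ be the arc length measure on all the oriented lines above $\alpha$, with both orientations. It descends to a compactly supported measure $\mu$ on $\Gamma\backslash G$ of mass $2l(\alpha)$. This measure is invariant under $a_t$ and $r_\pi$.

The group $\Gamma$ acts freely on pairs of oriented lines that cross. We define $4I_{\theta_1,\theta_2}(\alpha_1,\alpha_2)$ to be the number of orbits of such pairs above $(\alpha_1,\alpha_2)$ whose counterclockwise angle, taken modulo $\pi$, lies in $(\theta_1,\theta_2)$. Away from cone points this is the usual count. Similarly, for a $\pi$-periodic function $W$, we write $I(W)$ for the count weighted by $W$.

For a compactly supported function $k$ on $G$, put $R(k)f(g)=\int_Gk(h)f(gh)\,dh$. Measures are identified with distributions through $dg$, so that $R(k)\mu(g)=\int k(g^{-1}g')\,d\widetilde\mu(g')$.

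\subsection{Preliminary estimates}
Let $\beta_\delta$ be the indicator function of $B_\delta$ divided by its volume, which is $\asymp\delta^3$ for $\delta\leq 1$. Put
\[
\cE_\alpha(\delta)=\|R(\beta_\delta)\mu\|_{L^2(\Gamma\backslash G)}^2 .
\]

\begin{lemma}\label{energy}
There is an absolute $\delta_0>0$ such that, if $\alpha$ is $K$-spaced and $\delta\leq\delta_0$, then
\[
\cE_\alpha(\delta)\ll K\left(\frac{l(\alpha)^2}V+\frac{l(\alpha)}{\delta^2}\right).
\]
\end{lemma}
\begin{proof}
The function $\beta_\delta*\beta_\delta$ is $O(\delta^{-3})$ and is supported in $B_{2\delta}$. Hence
\[
\cE_\alpha(\delta)\ll\delta^{-3}\int_{\Gamma\backslash G}\widetilde\mu(gB_{2\delta})\,d\mu(g).
\]
Each oriented line meets $gB_{2\delta}$ in a set of length $O(\delta)$. The line through $g$ therefore contributes $O(\delta^{-2}l(\alpha))$, and the opposite line does not meet $gB_{2\delta}$.

We unfold the remaining terms into a sum over $\Gamma$-orbits of pairs of lines. Move the first line to the imaginary axis $a_\RR$, and let the second go from $\xi$ to $-1/\zeta$. If the second line meets $a_tB_{2\delta}$, then $|\xi|e^{-t}\ll\delta$ and $|\zeta|e^t\ll\delta$. In that case $|\xi\zeta|$ equals $\tan^2(s/2)$ or $\tanh^2(s/2)$, where $s$ is the separation. So $s\leq C\delta$, and $t$ lies in an interval of length at most $2\log(C\delta/s)$. Thus
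\[
\cE_\alpha(\delta)\ll\delta^{-2}\Big(l(\alpha)+\sum_{s\leq C\delta}\log\frac{C\delta}s\Big)=\delta^{-2}\Big(l(\alpha)+\int_0^{C\delta}\cN_\alpha(s)\frac{ds}s\Big),
\]
where the sum runs over the orbits counted by $\cN_\alpha(C\delta)$. Now apply \eqref{spaced}.
\end{proof}

\begin{lemma}\label{small}
In the setting of Theorem \ref{general}, if $\Delta$ is smaller than an absolute constant, then the number of intersections with angle within $\Delta$ of $0$ or $\pi$ is
\[
\ll\sqrt{K_1K_2}\,\frac{l(\alpha_1)l(\alpha_2)}V\left(\Delta+L_1^{-\frac12}\right)\left(\Delta+L_2^{-\frac12}\right).
\]
\end{lemma}
\begin{proof}
Orient the two lines so that they are nearly parallel, and let $\delta=C\Delta$. For every $g$ on the first line within distance $1$ of the crossing, the second line meets $gB_\delta$ in a set of length $\gg\delta$. Since $\beta_\delta*\beta_\delta\gg\delta^{-3}$ on $B_\delta$, the number in question is
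\[
\ll\delta^{-1}\int\widetilde\mu_2(gB_\delta)\,d\mu_1(g)\ll\delta^2\langle R(\beta_\delta)\mu_2,R(\beta_\delta)\mu_1\rangle\leq\delta^2\sqrt{\cE_{\alpha_1}(\delta)\cE_{\alpha_2}(\delta)}.
\]
The claim follows from Lemma \ref{energy}.
\end{proof}

\subsection{Intersection numbers}
Let $W\in C_0^\infty((0,\pi))$ be real valued, and extend it with period $\pi$. Fix an even $\psi\in C_0^\infty(\RR)$ with integral $1$. The map $(s,\varphi,t)\mapsto a_sr_\varphi a_t$, for $\varphi\neq0,\pi$, is a diffeomorphism onto the set of vectors whose line crosses the imaginary axis. In these coordinates $dg=|\sin\varphi|\,ds\,d\varphi\,dt$; see \cite[Appendix A]{JS}. Define $k\in C_0^\infty(G)$ by
\[
k(a_sr_\varphi a_t)=\psi(s)W(\varphi)\psi(t),
\]
and by $0$ elsewhere. This is a smooth form of the kernel in \cite{JS}. The integral of $k(g_1^{-1}g_2)$ over a pair of oriented lines is $W(\varphi)$ if they cross at angle $\varphi$, and is $0$ if they do not cross. By unfolding,
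\begin{equation}\label{kernel}
4I(W)=\langle R(k)\mu_2,\mu_1\rangle,\qquad R(k)=PR_WP,
\end{equation}
where $Pf(g)=\int\psi(t)f(ga_t)\,dt$ and $R_Wf(g)=\int_0^{2\pi}W(\varphi)|\sin\varphi|f(gr_\varphi)\,d\varphi$.

\section{Spectral theory}
In this section, implied constants may depend on $\lambda_1$.

\subsection{Spectral expansion}
We recall some standard facts; see \cite{lang}. Let $X$ generate the geodesic flow, let $X_\perp$ be the horizontal field orthogonal to it, and let $\partial_\varphi$ generate the rotations. The Casimir operator and the Laplacian of the Sasaki metric are
\[
\Omega=-X^2-X_\perp^2+\partial_\varphi^2,\qquad\cD=-X^2-X_\perp^2-\partial_\varphi^2 .
\]
We say that $f$ has \textit{mode} $n\in\ZZ$ if $f(gr_\varphi)=e^{in\varphi}f(g)$; the classical weight is $\pm2n$. On mode $0$, $\Omega$ is the Laplacian of $Y$. On mode $n$ we have $\cD=\Omega+2n^2$, and the negative spectrum of $\Omega$ is contained in $\{-j(j-1):2\leq j\leq|n|\}$. We can write $X=\mathbf E^++\mathbf E^-$, where $\mathbf E^\pm$ changes the mode by $\pm1$, and on mode $n$,
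\begin{equation}\label{raise}
4(\mathbf E^\pm)^*\mathbf E^\pm=\Omega+n(n\pm1).
\end{equation}

Let $H^s$ be the Sobolev spaces defined by $\cD$, and let $\Pi(\cdot)$ be the spectral resolution of $\Omega$. The latter commutes with $G$ and with $\cD$. Since $\dim G=3$, the measures $\mu_i$ lie in $H^{-2}$. Write $\mu_i=\sum_n\mu_{i,n}$ for the decomposition into modes. Only even $n$ occur, by invariance under $r_\pi$. For a bounded Borel set $S$, the vector $\Pi(S)\mu_{i,n}$ lies in every $H^s$, and we put
\[
m_n(S)=\langle\Pi(S)\mu_{2,n},\Pi(S)\mu_{1,n}\rangle,\qquad\nu_{i,n}(S)=\|\Pi(S)\mu_{i,n}\|^2 .
\]
Since the $\mu_i$ are real, $m_{-n}=\overline{m_n}$.

The equation $X\mu_i=0$ gives $\mathbf E^+\Pi(S)\mu_{i,n}=-\mathbf E^-\Pi(S)\mu_{i,n+2}$, as in the work of Guillemin and Kazhdan \cite{GK}. Taking inner products and using \eqref{raise}, we get
\begin{equation}\label{recursion}
\big(\lambda+n(n+1)\big)\,dm_n(\lambda)=\big(\lambda+(n+1)(n+2)\big)\,dm_{n+2}(\lambda).
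\end{equation}
The same relation holds for $\nu_{i,n}$. If $j\geq1$ is odd, then \eqref{recursion} with $n=j-1$ shows that no $m_n$ with $n\neq0$ has mass at $-j(j-1)$. Apart from the constants, we are left with the set
\[
\Sigma=[\lambda_1,\infty)\cup\{-j(j-1):j\geq2\text{ even}\}.
\]
For $\lambda\in\Sigma$, put $\tau=1+|\lambda|^{1/2}$, and set
\[
n_0=0,\ \ \sigma=\tau\quad\text{if }\lambda>0;\qquad\qquad n_0=j,\ \ \sigma=\tau^{\frac12}\quad\text{if }\lambda=-j(j-1).
\]
For even $n\geq n_0$, define $b_n=b_n(\lambda)$ by
\[
b_{n_0}=1,\qquad b_{n+2}=\frac{\lambda+n(n+1)}{\lambda+(n+1)(n+2)}\,b_n .
\]
Let $m$ and $\nu_i$ be the measures on $\Sigma$ given by $dm(\lambda)=dm_{n_0}(\lambda)$ and $d\nu_i(\lambda)=d\nu_{i,n_0}(\lambda)$. Then $dm_n=b_n\,dm$ and $d\nu_{i,n}=b_n\,d\nu_i$ for even $n\geq n_0$. Finally, let
\[
\Phi_\lambda(\theta)=\sum_{n\in2\ZZ}b_{|n|}e^{in\theta}\quad(\lambda>0),\qquad\Phi_\lambda(\theta)=2\sum_{n\geq n_0,\ 2|n}b_ne^{in\theta}\quad(\lambda<0).
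\]

\begin{lemma}\label{coeff}
We have $b_n\gg\sigma/n$ for even $n\geq\tau$. On $(0,\pi)$, the series $\Phi_\lambda$ converges locally uniformly and satisfies
\begin{equation}\label{legendre}
|\Phi_\lambda(\theta)|\ll\sigma(\tau\sin\theta)^{-\frac12},\qquad(\sin\theta\,\Phi_\lambda')'=\lambda\sin\theta\,\Phi_\lambda .
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $\lambda>0$, and put $F(n)=\lambda+n(n+1)$. Then
\[
b_n^2=\frac{F(0)}{F(n)}\prod_{0\leq i<n,\ 2|i}\frac{F(i)F(i+2)}{F(i+1)^2}.
\]
We have $F(i)F(i+2)=F(i+1)^2+2F(i+1)-4(i+1)(i+2)$, so each factor differs from $1$ by at most $2/F(i+1)$. Since $\lambda\geq\lambda_1$, the product is $\asymp1$. Hence $b_n\asymp\tau/(\tau+n)$.

If $\lambda=-j(j-1)$, then $j\leq\tau\leq 2j$ and
\[
b_{j+2r}=\prod_{0\leq i<r}\frac{2i+1}{2i+2}\cdot\frac{2j+2i}{2j+2i+1}\asymp\left(\frac j{(r+1)(j+r)}\right)^{\frac12}.
\]

In both cases the lower bound follows, and $b_{n_0+2r}\ll\sigma\tau^{-1/2}(r+1)^{-1/2}$. The sequence $b_n$ is decreasing. We bound the terms with $r\leq1/\sin\theta$ trivially and the others by Abel summation. This proves the convergence and the estimate in \eqref{legendre}.

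Comparing the coefficients of $e^{i(n+1)\theta}$, we see that the differential equation is equivalent to the recursion for the coefficients of $\Phi_\lambda$, for all even $n$. When $\lambda>0$, the recursion is symmetric under $n\mapsto-n-2$. When $\lambda<0$, it holds for $n=j-2$ because $\lambda+j(j-1)=0$.
\end{proof}

\begin{proposition}\label{expansion}
Let $h_W(\lambda)=\int_0^\pi W(\theta)\Phi_\lambda(\theta)\sin\theta\,d\theta$. Then
\[
I(W)=\frac{l(\alpha_1)l(\alpha_2)}{\pi V}\int_0^\pi W(\theta)\sin\theta\,d\theta+\frac12\lim_{\Lambda\to\infty}\mathrm{Re}\int_{\Sigma\cap[-\Lambda,\Lambda]}h_W\,dm .
\]
\end{proposition}
\begin{proof}
Let $\Pi=\Pi([-\Lambda,\Lambda])$. As $\Lambda\to\infty$, we have $\Pi\mu_i\to\mu_i$ in $H^{-2}$, and $R(k)$ maps $H^{-2}$ boundedly to $H^2$. So by \eqref{kernel}, $4I(W)$ is the limit of $\langle PR_WP\,\Pi\mu_2,\Pi\mu_1\rangle$.

The operator $R_W$ acts on an even mode $n$ by the scalar $c_n=2\int_0^\pi W(\theta)e^{in\theta}\sin\theta\,d\theta$. These scalars decay rapidly, so $R_W\Pi\mu_2$ lies in every $H^s$. The distributions $\Pi\mu_i$ are invariant under the flow, so both factors $P$ may be dropped. What remains is $\sum_nc_nm_n([-\Lambda,\Lambda])$.

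The constant component of $\mu_i$ is $l(\alpha_i)/(\pi V)$, and so the constants contribute $2c_0\,l(\alpha_1)l(\alpha_2)/(\pi V)$. Pairing the modes $n$ and $-n$, we see that the rest is $2\,\mathrm{Re}\int h_W\,dm$.
\end{proof}

\subsection{The mass at a given frequency}
For $T=1,2,4,\ldots$, let
\[
S_i(T)=\int_{T\leq\tau<2T}\sigma\,d\nu_i .
\]

\begin{lemma}\label{mass}
If $\alpha_i$ is $K_i$-spaced and $L_i\geq2$, then
\[
S_i(T)\ll K_i\frac{l(\alpha_i)^2}V\left(\min\left\{1,\frac{1+\log T}{\log L_i}\right\}+\frac{T^2}{L_i}\right).
\]
\end{lemma}
\begin{proof}
We drop the index $i$. Choose an even real Schwartz function $f$ with $f\geq1$ on $[0,1]$ and with Fourier transform supported in $[-1,1]$. For $\delta\leq\delta_0$, we have $f(\delta\sqrt\cD)=R(k_\delta)$, where $k_\delta$ is supported in $B_\delta$ and is $O(\delta^{-3})$. This is the usual consequence of finite propagation speed for the wave equation on $G$ \cite{CGT}. Since $\mu$ is a positive measure, $|f(\delta\sqrt\cD)\mu|\ll R(\beta_\delta)\mu$ pointwise. Therefore
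\[
\sum_n\nu_n\left(\{\lambda:\lambda+2n^2\leq\delta^{-2}\}\right)\ll\cE_\alpha(\delta).
\]

Let $T'\geq4T$, and take $\delta=\delta_0/(2T')$. On the left we keep only $T\leq\tau<2T$ and the even modes $2T\leq n\leq T'$. By Lemma \ref{coeff}, the sum of $b_n$ over these modes is $\gg\sigma\log(T'/T)$. So Lemma \ref{energy} gives
\[
S(T)\log\frac{T'}T\ll K\frac{l(\alpha)^2}V\left(1+\frac{T'^2}L\right).
\]
Now choose $T'=4\max\{T,\sqrt L\}$. When $T\leq\sqrt L$, we finish by noting that $(1+\log T)\log(T'/T)\gg\log L$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
We may assume that $L_1\leq L_2$. Since $Z$ is large, $L_1\geq2$. Put
\[
\eta=Z^{-\frac25},\qquad\Delta=\eta w,\qquad M=\sqrt{K_1K_2}\,\frac{l(\alpha_1)l(\alpha_2)}V .
\]
By Lemma \ref{small}, the number of intersections with angle within $2\Delta$ of $0$ or $\pi$ is
\[
\ll M\left(\Delta+(L_1L_2)^{-\frac12}\right)\ll Mw\,(\eta+Z^{-1}).
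\]

Next, choose a smooth minorant and a smooth majorant of the indicator function of $(\theta_1,\theta_2)\cap[2\Delta,\pi-2\Delta]$. We may take each of them to be a function $W$ with values in $[0,1]$ and support in $[\Delta,\pi-\Delta]$. We may also require that $W$ agree with the indicator function of $(\theta_1,\theta_2)$ outside $O(1)$ intervals of length $O(\Delta)$, and that $W'\ll\Delta^{-1}$ and $W''\ll\Delta^{-2}$. The main term in Proposition \ref{expansion} then differs from the required one by $O(Mw\eta)$.

By \eqref{legendre}, we have $h_W(\lambda)\ll\sigma\tau^{-1/2}w$. Integrating by parts twice, we also have
\[
h_W(\lambda)=\frac1\lambda\int_0^\pi(\sin\theta\,W')'\,\Phi_\lambda\,d\theta\ll\sigma\tau^{-\frac52}\Delta^{-1}.
\]
Let $T_0=(w\Delta)^{-1/2}=\eta^{-1/2}w^{-1}$. By the Cauchy--Schwarz inequality and Lemma \ref{mass},
\begin{align*}
\int_\Sigma|h_W|\,d|m|&\ll w\sum_TT^{-\frac12}\min\left\{1,\frac{T_0^2}{T^2}\right\}\sqrt{S_1(T)S_2(T)}\\
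&\ll Mw\sum_TT^{-\frac12}\min\left\{1,\frac{T_0^2}{T^2}\right\}\left(\frac{1+\log T}{\sqrt{\log L_1\log L_2}}+\frac T{\sqrt{L_1}}+\frac{T^2}{\sqrt{L_1L_2}}\right)\\
&\ll Mw\left(\frac1{\sqrt{\log L_1\log L_2}}+\frac{T_0^{1/2}}{\sqrt{L_1}}+\frac{T_0^{3/2}}{\sqrt{L_1L_2}}\right).
\end{align*}
The last two terms in the bracket are at most $\eta^{-1/4}Z^{-1/2}$ and $\eta^{-3/4}Z^{-1}$. Both are at most $Z^{-2/5}$, which completes the proof.\qed

\section{Pairs of embeddings}
In this section, $\mathsf d$ is a fundamental discriminant of either sign, $D=|\mathsf d|$, and $\chi=\chi_{\mathsf d}$. Let $\rho$ be the multiplicative function given by
\[
\rho(p^j)=j+1\quad\text{if }\chi(p)\neq-1,\qquad\qquad\rho(p^j)=\frac{1+(-1)^j}2\quad\text{if }\chi(p)=-1.
\]

\subsection{Local counts}\label{local}
An embedding of the quadratic ring of discriminant $\mathsf d$ in an order of a quaternion algebra $B$ is an element $x$ of trace $0$ such that $x^2=\mathsf d$ and $\frac12(\mathsf d+x)$ lies in the order. For two embeddings $x,y$ in the same order, define integers $u$ and $\mathsf m$ by
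\[
\left(\frac{x-y}2\right)^2=\mathrm{sgn}(\mathsf d)\,u,\qquad\mathsf m=u(D-u).
\]
Then $(xy-yx)^2=-16\mathsf m$, and $xy-yx$ anticommutes with $x$. Suppose that $\mathsf m\neq0$. Then $x$ and $y$ generate $B$, and $B\cong(\mathsf d,-\mathsf m)_\QQ$. By the Skolem--Noether theorem, two pairs with the same $u$ are conjugate by a unique element of $B^\times/\QQ^\times$. The order $\cR$ generated by $\frac12(\mathsf d+x)$ and $\frac12(\mathsf d+y)$ has reduced discriminant $|\mathsf m|$.

The next lemma is a form of Linnik's basic lemma. Exact formulas of this kind are in \cite{GZ,rick2}.

\begin{lemma}\label{orders}
Let $\mathfrak D$ be the discriminant of $B$, and let $\mathfrak M$ be squarefree. Assume that $\chi(p)=-1$ for $p|\mathfrak D$ and $\chi(p)=1$ for $p|\mathfrak M$. Then the number of Eichler orders of level $\mathfrak M$ containing $\cR$ is $0$ unless $\mathfrak{DM}$ divides $\mathsf m$, and in that case it is at most $\rho(|\mathsf m|/\mathfrak{DM})$.
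\end{lemma}
\begin{proof}
The divisibility follows by comparing reduced discriminants. The number of orders is a product of local factors.

Suppose that $\chi(p)=-1$. Then at most one maximal order of $B_p$ contains $\frac12(\mathsf d+x)$. Since $B\cong(\mathsf d,-\mathsf m)_\QQ$, the valuation $v_p(\mathsf m)$ is odd if $p|\mathfrak D$ and even otherwise. So $v_p(\mathsf m/\mathfrak{DM})$ is even, and the local factor of $\rho$ is $1$.

Suppose that $\chi(p)\neq-1$. The maximal orders containing $\frac12(\mathsf d+x)$ form an apartment in the Bruhat--Tits tree if $p$ splits, and the two ends of an edge if $p$ ramifies. So those containing $\cR$ form a path. If this path has $j$ edges, then $\cR$ lies in an Eichler order of level $p^j$, and hence $j\leq v_p(\mathsf m)$. There are thus at most $v_p(\mathsf m)+1$ vertices, which is the bound needed for $p\nmid\mathfrak M$. There are at most $v_p(\mathsf m)$ edges, which is the bound needed for $p|\mathfrak M$.
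\end{proof}

\subsection{A sieve bound}
The loss of $D^\epsilon$ in the divisor bound would be fatal here, and we avoid it with a sieve. Khayutin \cite{kha} used a sieve in the same way for correlations of CM points.

By (Z1) and \cite[Theorem 11.4]{MV}, we have $L'(s,\chi)/L(s,\chi)\ll\log D$ for $1\leq s\leq1+1/\log D$. Therefore
\begin{equation}\label{Lone}
L(1,\chi)\asymp L\Big(1+\frac1{\log D},\chi\Big)\asymp\prod_{p\leq D}\Big(1+\frac{\chi(p)}p\Big)\gg\frac1{\log D}.
\end{equation}

We use the following case of Henriot's theorem \cite[Corollary 2, and the remark after Corollary 1]{henriot}. Let $Q=Q_1Q_2\in\ZZ[t]$ be a product of primitive linear polynomials, with discriminant $D^*\neq0$. Let $\|Q\|$ be the sum of the absolute values of its coefficients, and let $\varrho_Q(p)$ be its number of roots modulo $p$. Let $F\geq0$ be multiplicative and bounded by the divisor function. If $z\geq C\|Q\|^{1/20}$, then
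\begin{equation}\label{NT}
\sum_{z<t\leq2z}F(|Q(t)|)\ll z\prod_{p|D^*}\Big(1+\frac1p\Big)^C\prod_{2<p\leq z}\Big(1-\frac{\varrho_Q(p)}p\Big)\prod_{\substack{p\leq z\\ p\nmid D^*}}\prod_{i=1}^2\Big(1+\frac{F(p)\varrho_{Q_i}(p)}p\Big).
\end{equation}

\begin{lemma}\label{sieve}
Let $N=N_1N_2\leq D$ be squarefree and prime to $D$, and let $0<U\leq D/2$. Then
\[
\sum_{\substack{0<|u|\leq U\\ N_1|u,\ N_2|D-u}}\rho\left(\frac{|u(D-u)|}N\right)\ll\frac UNL(1,\chi)^2(\log\log D)^C+D^{\frac3{10}}.
\]
\end{lemma}
\begin{proof}
We may assume that $D$ is large. Write $u=u_0+Nt$ with $0\leq u_0<N$. The terms with $|t|\leq D^{1/4}$ contribute $O(D^{3/10})$, by the divisor bound. For the others, we write $u(D-u)/N=Q_1(t)Q_2(t)$, where
\[
Q_1(t)=\frac{u_0}{N_1}+N_2t,\qquad Q_2(t)=\frac{D-u_0}{N_2}-N_1t .
\]
Both polynomials are primitive, because $(N,D)=1$. Their product has discriminant $D^2$ and satisfies $\|Q\|\ll D^2$.

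We cover the remaining values of $\pm t$ by dyadic intervals $(z,2z]$, with $D^{1/5}\leq z\leq U/N$, and apply \eqref{NT} with $F=\rho$. An odd prime $p\nmid DN$ with $p\leq z$ contributes the factor
\[
\Big(1-\frac2p\Big)\Big(1+\frac{1+\chi(p)}p\Big)^2=\Big(1+\frac{\chi(p)}p\Big)^2\big(1+O(p^{-2})\big).
\]
The primes dividing $DN$ change the product by a factor of at most $(\log\log D)^C$. Including the primes $z<p\leq D$ changes it by a bounded factor. So each interval contributes $O(zL(1,\chi)^2(\log\log D)^C)$ by \eqref{Lone}, and we sum over $z$.
\end{proof}

\begin{proposition}\label{Cdspaced}
Let $Y$ be a Shimura curve of level $N$, and let $d\geq N$ be admissible. Then $C_d$ is $K$-spaced for some $K\ll(\log\log d)^C$.
\end{proposition}
\begin{proof}
The oriented lines above $C_d$ are the axes of the embeddings $x$ in $\cO$. Consider two distinct lines with separation $s\leq1$. They have no common endpoint, because $\Gamma$ is discrete. For a suitable choice of orientations, $\frac12(xy+yx)$ equals $d\cos s$ or $d\cosh s$. It also equals $d-2u$. Hence $0<|u|\leq ds^2/2$. In particular, $\cN_{C_d}(s)=0$ for $s<d^{-1/2}$.

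Fix $u$, and fix a pair in $\cO$ with this invariant, if there is one. Let $\cR$ be the order it generates. The $\cO^1$-orbits of all such pairs correspond to the cosets $g\QQ^\times\cO^1\subset B^\times$ with $\cR\subset g\cO g^{-1}$. The group $\QQ^\times\cO^1$ has index $2^{\omega(N)+1}$ in the normalizer of $\cO$ \cite{rick2}. So by Lemma \ref{orders}, there are at most $2^{\omega(N)+1}\rho(|\mathsf m|/N)$ orbits, and none unless $N|u(d-u)$.

We apply Lemma \ref{sieve} to each of the $2^{\omega(N)}$ factorizations of $N$. By \eqref{length} and the bound $V\ll N\log\log d$, this gives
\[
\cN_{C_d}(s)\ll4^{\omega(N)}\left(\frac{ds^2}NL(1,\chi_d)^2(\log\log d)^C+d^{\frac3{10}}\right)\ll s^2\frac{l(C_d)^2}V(\log\log d)^C+d^{\frac13}.
\]
Now integrate against $ds/s$ over $d^{-1/2}\leq s\leq\delta$. Since $d^{1/3}\log d\ll l(C_d)$ by \eqref{Lone}, we obtain \eqref{spaced}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
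By Selberg's bound \cite{selberg} and the Jacquet--Langlands correspondence, we may take $\lambda_1=\frac3{16}$ on every Shimura curve. Since $\cN_{\alpha_i}\leq\cN_{C_{d_i}}$, Proposition \ref{Cdspaced} shows that $\alpha_i$ is $K_i$-spaced with $K_i\ll\kappa_i^2(\log\log d_1)^C$. By \eqref{length} and \eqref{Lone}, we have $L_i\geq d_i^{1/2-o(1)}/N$. So \eqref{range} gives $Z\geq(d_1d_2)^{\epsilon/2}$, and in particular $\log L_i\gg_\epsilon\log d_1$. The theorem now follows from Theorem \ref{general}.\qed

\subsection{Proof of Corollary \ref{divisor}}
Take $N=1$ and $D=d_1d_2$. By \cite[Theorem 10]{rick2}, the number of orbits of crossing pairs of oriented lines whose angle has cosine $x/\sqrt D$ is $2\sum_{e|(D-x^2)/4}\xi(e)$, for $x\equiv D\pmod 2$. Write $\mathcal I=(\sqrt D\cos\theta_2,\sqrt D\cos\theta_1)$. Then the sum in the corollary equals
\[
I_{\theta_1,\theta_2}(C_{d_1},C_{d_2})+I_{\pi-\theta_2,\pi-\theta_1}(C_{d_1},C_{d_2}).
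\]
Here $w\asymp_\epsilon\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta=H/\sqrt D\geq D^{-1/6+\epsilon}$. Since $d_1^{1/2}\geq D^{1/6}$, condition \eqref{range} holds with $\epsilon/2$ in place of $\epsilon$. Now use \eqref{maineq} and \eqref{length}.\qed

\subsection{Proof of Theorem \ref{variance}}
Take $\alpha_1=C_d$. The length measure of $C_d$ on $Y$ is $\pi\mu_{1,0}\,dA$, and $l_d$ is its convolution with the indicator function of a fixed disc. The Selberg transform of this indicator function is $O(\tau^{-3/2})$. Since $\sigma=\tau$ for $\lambda>0$, Lemma \ref{mass} gives
\[
\int_Y\Big|l_d(z)-\frac{l(C_d)}V\Big|^2dA\ll\sum_TT^{-4}S_1(T)\ll\frac{K_1}{\log L_1}\cdot\frac{l(C_d)^2}V .
\]
We conclude by Proposition \ref{Cdspaced}, since $L_1\geq d^{\epsilon/2}$.\qed

\section{Supersingular reduction}
There is no geodesic flow in this setting, and its role is played by many small split primes. We may assume that $d$ is large in terms of $\epsilon$. Write $h=h(-d)$ and $\chi=\chi_{-d}$, and let $\cO_d$ be the ring of integers of $\QQ(\sqrt{-d})$. Note that $h=\sqrt d\,L(1,\chi)/\pi\gg\sqrt d/\log d$.

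\subsection{Auxiliary level}
Let $r(E)$ be the number of embeddings $\iota:\cO_d\to\mathrm{End}(E)$. The group $\mathrm{Aut}(E)/\{\pm1\}$ acts freely on them, because $d>4$. By Deuring's lifting theorem \cite[\S2]{GZ}, there are $2h$ isomorphism classes of pairs $(E,\iota)$, and $r(E)=2e_Em_d(E)$. An ideal $\mathfrak a$ prime to $p$ permutes these classes, by $E\mapsto E/E[\iota(\mathfrak a)]$. We use the inner product $\langle f,g\rangle=\sum_Ef(E)g(E)/e_E$ on real functions. Then
\[
f=r-\frac{24h}{p-1}
\]
is orthogonal to the constants, and $\|f\|^2=\langle r,f\rangle=\sum_{(E,\iota)}f(E)$. The sum in Theorem \ref{ss} is $\frac14\|f\|^2$.

Let $P=(\log d)^{30}$. By (Z2) and the explicit formula, $\sum_{q\leq z}\chi(q)\log q\ll z^{11/12}\log^2(dz)$, where $q$ runs over primes. So there are $\gg P/\log P$ split primes in $(P,2P]$. Let $n$ be a product of
\[
k=\left\lfloor\frac{\epsilon\log d}{2\log2P}\right\rfloor
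\]
of them. Then $n\leq d^{\epsilon/2}$, and $\Psi(n):=\prod_{q|n}(q+1)\ll n$. Fix an ideal $\mathfrak n\subset\cO_d$ of norm $n$.

We now consider functions on the classes of pairs $(E,A)$, where $A\subset E$ is cyclic of order $n$. The inner product is defined with the weights $2/|\mathrm{Aut}(E,A)|$. Put
\[
r_n(E,A)=\#\{\iota:E[\iota(\mathfrak n)]=A\}.
\]

\begin{lemma}\label{amplify}
We have $\|f\|^2\leq(3/4)^k\,\Psi(n)\,\|r_n\|^2$.
\end{lemma}
\begin{proof}
For $a|n$, let $f_a(E,A)=f(E/A[a])$, and let $\mathfrak a$ be the divisor of $\mathfrak n$ of norm $a$. Since $\mathfrak a$ permutes the pairs $(E,\iota)$,
\[
\langle r_n,f_a\rangle=\sum_{(E,\iota)}f\big(E/E[\iota(\mathfrak a)]\big)=\|f\|^2 .
\]
Let $a,b|n$ and $c=ab/(a,b)^2$. Applying the Atkin--Lehner involution at $a$, we find that
\[
\langle f_a,f_b\rangle=\langle f_1,f_c\rangle=\frac{\Psi(n)}{\Psi(c)}\langle f,T_cf\rangle,
\]
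where $T_c$ is the Hecke operator. On the complement of the constants, $T_q$ has norm at most $2\sqrt q$, by the Ramanujan bound in weight $2$; see \cite{gross}. Hence
\[
\Big\|\sum_{a|n}f_a\Big\|^2\leq\Psi(n)\|f\|^2\prod_{q|n}\Big(2+\frac{4\sqrt q}{q+1}\Big)\leq3^k\Psi(n)\|f\|^2 .
\]
Now apply the Cauchy--Schwarz inequality to $2^k\|f\|^2=\langle r_n,\sum_af_a\rangle$.
\end{proof}

\begin{lemma}\label{pairs}
We have $\displaystyle\|r_n\|^2\ll h+\frac{h^2}{pn}(\log\log d)^C$.
\end{lemma}
\begin{proof}
The left side counts the classes of triples $(E,\iota,\iota')$ with $E[\iota(\mathfrak n)]=E[\iota'(\mathfrak n)]$. There are $2h$ triples with $\iota'=\iota$, and there are none with $\iota'=\overline\iota$.

For the others, put $x=\iota(\sqrt{-d})$ and $y=\iota'(\sqrt{-d})$, and use the notation of \S\ref{local} with $\mathsf d=-d$. The algebra $B$ is definite of discriminant $p$, so $0<u<d$. The endomorphism $\frac12(x-y)$ has degree $u$. It kills the common kernel $A$, because $\iota$ and $\iota'$ both act on $A$ through $\cO_d/\mathfrak n$. Hence $n|u$.

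Fix $u$, and fix a pair in $B$ with this invariant, generating the order $\cR$. Let $\cO$ be a maximal order. By Deuring's correspondence \cite[Chapter 42]{voight}, the curves $E$ correspond to $B^\times\backslash\widehat B^\times/\widehat\cO^\times$. So the classes of triples with invariant $u$, with no condition on the kernels, correspond to the $g\in\QQ^\times\backslash\widehat B^\times/\widehat\cO^\times$ such that $\cR\subset g\widehat\cO g^{-1}$. These map two-to-one to the maximal orders containing $\cR$.

At a prime $q|n$, the subgroup $E[\iota(\mathfrak n)][q]$ gives the edge leaving the corresponding vertex in a fixed direction along the apartment of $x$. If the kernels agree, then this edge also lies in the apartment of $y$. Distinct vertices give distinct edges. So the triples that we count map at most two-to-one to the Eichler orders of level $n$ containing $\cR$. By Lemma \ref{orders}, their number is at most $2\rho(u(d-u)/pn)$, and it is $0$ unless $p|u(d-u)$.

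We sum over $u$ using Lemma \ref{sieve}, with $(N_1,N_2)=(pn,1)$ and $(n,p)$. For $u>d/2$ we first exchange $u$ with $d-u$, and $N_1$ with $N_2$. The result is $O(h^2(pn)^{-1}(\log\log d)^C+d^{3/10})$, and $d^{3/10}\ll h$.
\end{proof}

\subsection{Proof of Theorem \ref{ss}}
We have $pn\leq d^{1/2-\epsilon/2}\leq h$. So Lemmas \ref{amplify} and \ref{pairs} give
\[
\|f\|^2\ll\Big(\frac34\Big)^k\Big(nh+\frac{h^2}p(\log\log d)^C\Big)\ll\Big(\frac34\Big)^k\frac{h^2}p(\log\log d)^C .
\]
Since $k\gg_\epsilon\log d/\log\log d$, this is the required estimate. Each curve with $m_d(E)=0$ contributes $\gg h^2/p^2$ to $\|f\|^2$, which gives the last assertion.\qed

\subsection{Proof of Corollary \ref{GZcor}}
Let $r_i$ and $f_i$ be the functions attached to $d_i$. Then
\[
\sum_Ee_Em_{d_1}(E)m_{d_2}(E)=\frac14\langle r_1,r_2\rangle=\frac{12h(-d_1)h(-d_2)}{p-1}+\frac14\langle f_1,f_2\rangle .
\]
The last term is $o(h(-d_1)h(-d_2)/p)$, by Theorem \ref{ss} and the Cauchy--Schwarz inequality.

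Since $p$ is inert in both fields, all the CM curves in question have models with good reduction over the ring of Witt vectors of $\overline{\mathbb F}_p$. If two of them reduce to $E$, then the difference of their $j$-invariants has valuation at least $e_E$, by \cite[Proposition 2.3]{GZ}. Summing over all pairs of roots gives the bound for the resultant.\qed

\begin{thebibliography}{ELMV}
\bibitem[AE]{AE} M. Aka and M. Einsiedler, \emph{Duke's theorem for subcollections}, Ergodic Theory Dynam. Systems 36 (2016).
\bibitem[Ba]{banks} W. D. Banks, \emph{On the OpenAI proof that Landau--Siegel zeros do not exist}, arXiv:2610.15483.
\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).
\bibitem[DV]{DV} H. Darmon and J. Vonk, \emph{Singular moduli for real quadratic fields: a rigid analytic approach}, Duke Math. J. 170 (2021).
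\bibitem[Du]{duke} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. 92 (1988).
\bibitem[ELMV]{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. 58 (2012).
\bibitem[EMV]{EMV} J. Ellenberg, Ph. Michel and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, arXiv:1001.0897.
\bibitem[Gr]{gross} B. Gross, \emph{Heights and the special values of $L$-series}, CMS Conf. Proc. 7 (1987).
\bibitem[GZ]{GZ} B. Gross and D. Zagier, \emph{On singular moduli}, J. Reine Angew. Math. 355 (1985).
\bibitem[GK]{GK} V. Guillemin and D. Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology 19 (1980).
\bibitem[GSW]{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. 29 (2019).
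\bibitem[He]{henriot} K. Henriot, \emph{Nair--Tenenbaum bounds uniform with respect to the discriminant}, Math. Proc. Cambridge Philos. Soc. 152 (2012); erratum, 157 (2014). arXiv:1102.1643.
\bibitem[HN]{HN} P. Humphries and A. C. Nordentoft, \emph{Sparse equidistribution of geometric invariants of real quadratic fields}, arXiv:2211.05890.
\bibitem[HR]{HR} P. Humphries and M. Radziwi{\l}{\l}, \emph{Optimal small scale equidistribution of lattice points on the sphere, Heegner points, and closed geodesics}, arXiv:1910.01360.
\bibitem[JS]{JS} J. Jung and N. T. Sardari, \emph{Intersecting geodesics on the modular surface}, arXiv:2101.08768.
\bibitem[Ke]{kerr} Kerr, \emph{A simpler proof that there are no Landau--Siegel zeros}, arXiv:2610.21099.
\bibitem[Kh]{kha} I. Khayutin, \emph{Joint equidistribution of CM points}, Ann. of Math. 189 (2019).
\bibitem[La]{lang} S. Lang, \emph{$SL_2(\RR)$}, Graduate Texts in Mathematics 105, Springer, 1985.
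\bibitem[LMY1]{LMY1} S.-C. Liu, R. Masri and M. P. Young, \emph{Subconvexity and equidistribution of Heegner points in the level aspect}, Compos. Math. 149 (2013).
\bibitem[LMY2]{LMY2} S.-C. Liu, R. Masri and M. P. Young, \emph{Rankin--Selberg $L$-functions and the reduction of CM elliptic curves}, Res. Math. Sci. 2 (2015).
\bibitem[Mi]{michel} Ph. Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points}, Ann. of Math. 160 (2004).
\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I}, Cambridge University Press, 2007.
\bibitem[OA1]{OA1} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, October 2026, github.com/openai/math.
\bibitem[OA2]{OA2} OpenAI, \emph{The Quasi-Riemann Hypothesis (alternate 11/12 proof)}, preprint, October 2026, github.com/openai/math.
\bibitem[Ri1]{rick1} J. Rickards, \emph{Computing intersections of closed geodesics on the modular curve}, arXiv:1909.04103.
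\bibitem[Ri2]{rick2} J. Rickards, \emph{Counting intersection numbers of closed geodesics on Shimura curves}, arXiv:2104.01968.
\bibitem[Se]{selberg} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8 (1965).
\bibitem[Vo]{voight} J. Voight, \emph{Quaternion Algebras}, Graduate Texts in Mathematics 288, Springer, 2021.
\end{thebibliography}

\end{document}
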